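\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\title{Smaller triangulations of $\R P^n$ and $\CC P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We triangulate $\R P^n$ with $O(e^{1.85\sqrt n})$ vertices, improving the bound $2^{10\sqrt{n+1}}\approx e^{6.93\sqrt n}$, and raise the constant in the exponent of the lower bound from $1/2$ to $\pi/4$. We also triangulate $\CC P^n$ with $e^{O(\sqrt n)}$ vertices, and give subexponential triangulations of $\R P^n$ without short non-contractible loops.
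\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta(M)$ be the least number of vertices of a simplicial complex homeomorphic to a manifold $M$. This number is hard to estimate even for the most familiar families of manifolds. For projective spaces, the following is known.
\begin{itemize}
\item[$\circ$] For a long time $\Delta(\R P^n)$ was only known to lie between the quadratic bound of Arnoux and Marin \cite{AM} and the exponential bounds of K\"uhnel and of Venturello and Zheng \cite{VZ}.
\item[$\circ$] Adiprasito, Avvakumov and Karasev \cite{AAK} proved $\Delta(\R P^n)\le e^{(\frac12+o(1))\sqrt n\log n}$ by constructing a suitable inscribed polytope. Frankl, Pach and P\'alv\"olgyi \cite{FPP} lowered the bound to $e^{O(\sqrt{n\log n})}$.
\item[$\circ$] Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} found the order of the exponent:
\begin{equation}\label{eq:known}
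\tfrac12e^{\sqrt n/2}\le\Delta(\R P^n)\le 2^{10\sqrt{n+1}}.
\end{equation}
\item[$\circ$] The same authors proved $\Delta(\CC P^n)\ge e^{\Omega(\sqrt n)}$. Here the constructions are far larger: Datta and Spreer \cite{DS} use $e^{O(n\log n)}$ vertices, and a bound of order $4^n$ is stated in \cite{Sa}.
\end{itemize}

We improve both sides of \eqref{eq:known}. The ratio of the two exponents drops from about $13.9$ to about $2.35$, although the sharp constant remains open. We then extend the theorem of \cite{AAK} in two directions where, to our knowledge, no subexponential bound was available: to $\CC P^n$, and to polytopes whose antipodal vertices are arbitrarily far apart.

Several ingredients come from earlier work. Hanner polytopes with $e^{O(\sqrt n)}$ vertices and facets are due to Figiel, Lindenstrauss and Milman \cite{FLM}. Their combinatorial counterparts, cographs, underlie the upper bound in \eqref{eq:known}. Sums of a polytope and its polar were studied by Fukuda and Weibel \cite{FW}, and blocks of linearly growing size appear in the example for \cite[Lemma 2.1]{FPP}. Our best upper bound uses the double order polytopes of Chappell, Friedl and Sanyal \cite{CFS}. Our lower bound refines the Morse-theoretic argument of \cite{FHMNV}. Cutting a complex projective space according to the moduli of the coordinates goes back at least to Banchoff and K\"uhnel \cite{BK}.

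\section{Main results}

Logarithms are natural unless a base is shown. The first result is the main theorem of \cite{AAK} with a smaller number of vertices.

\begin{thm}\label{thm:poly}
For every $n\ge1$ there is an $n$-dimensional convex polytope $P=-P$ in $\R^n$ with the following properties.
\begin{itemize}
\item Every vertex is a unit vector whose coordinates are all positive or all negative.
\item A facet through a vertex $a$ never meets a facet through $-a$.
\item There are at most $2^{(2\sqrt3+o(1))\sqrt n}$ vertices.
\end{itemize}
\end{thm}

This already replaces the constant $10$ in \eqref{eq:known} by $2\sqrt3<3.47$. We can do better if the double cover is not required to be the boundary of a polytope.

\begin{thm}\label{thm:real}
Let $c=2\sqrt{\log 2\cdot\log(2+\sqrt2)}=1.845\ldots$ Then
\[
\tfrac12e^{\frac\pi4\sqrt{n-1}}\le\Delta(\R P^n)\le e^{(c+o(1))\sqrt n}.
\]
\end{thm}

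\begin{thm}\label{thm:complex}
The space $\CC P^n$ has a triangulation with $e^{O(\sqrt n)}$ vertices.
\end{thm}

With the lower bound of \cite{FHMNV}, this gives $\Delta(\CC P^n)=e^{\Theta(\sqrt n)}$. The last theorem strengthens the second property in Theorem \ref{thm:poly}, which is the case $m=2$.

\begin{thm}\label{thm:far}
For all $m\ge2$ and $n\ge1$ there is an $n$-dimensional convex polytope $P=-P$ with at most $2^{20mn^{1-1/m}}$ vertices that has no sequence of vertices $a_0,\dots,a_m=-a_0$, repetitions allowed, in which every two consecutive terms lie in a common facet.
\end{thm}

We pass from spheres to projective spaces as in \cite[Corollary 2.2]{AAK}. Call a finite polytopal complex $K=-K$ \emph{separated} if it has no vertices $a,b$, equal or not, such that each of $\{a,b\}$ and $\{a,-b\}$ lies in a cell. The condition on $a,b$ is symmetric in $a$ and $b$. For $K=\partial P$, being separated is the second property in Theorem \ref{thm:poly}.

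\begin{clm}\label{clm:quot}
A separated complex $K$ has a separated triangulation with the same vertices. If $K$ admits an odd homeomorphism onto $S^n$, then the antipodal quotient of this triangulation is a triangulation of $\R P^n$.
\end{clm}

\begin{proof}
Order the antipodal pairs of vertices. No cell contains such a pair, so this orders the vertices of each cell, compatibly with passing to faces and with the antipodal map. The pulling triangulations of the cells therefore form a symmetric triangulation, which is again separated. Each simplex maps injectively to the quotient. If the vertex sets of two simplices have the same image, then after negating one of them if necessary they share a vertex, and separatedness forces them to coincide. So the quotient is a simplicial complex.
\end{proof}

\begin{cor}
For $m\ge2$ and $n\ge3$ there is a triangulation of $\R P^{n-1}$ with at most $2^{20mn^{1-1/m}}$ vertices in which every non-contractible edge loop has more than $m$ edges. The number of vertices is $e^{o(n)}$ for $m\le\log n/\log\log n$.
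\end{cor}

\begin{proof}
Apply Claim \ref{clm:quot} to the boundary of the polytope of Theorem \ref{thm:far}. A non-contractible loop lifts to a path between antipodal vertices. In the stated range, $mn^{-1/m}\le1/\log\log n$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}

A \emph{frame} in $\R^d$ is a finite spanning set $X=-X$. For a finite set or a polytope $X$, put $h_X(u)=\max_{x\in X}\langle u,x\rangle$, and let $X^u$ be the set where the maximum is attained. We say that the points of $X^u$ \emph{maximize} $u$. If $X$ is a frame, then $h_X$ is a norm. A sum $x+y$ maximizes $u$ in $X+Y$ if and only if $x\in X^u$ and $y\in Y^u$.

\begin{define}
Two frames $X,Y\subset\R^d$ of unit vectors form a \emph{coherent pair} if $\langle x,y\rangle=1/\sqrt d$ whenever $u\ne0$, $x\in X^u$ and $y\in Y^u$.
\end{define}

A frame of unit vectors is \emph{good} if the boundary of its convex hull is separated. We regard the empty frame in $\R^0$ as good. The next three claims show how a coherent pair enlarges a good frame, construct small coherent pairs, and count the result.

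\begin{clm}\label{clm:ext}
Let $(X,Y)$ be a coherent pair in $\R^d$ and $Z$ a good frame in $\R^k$. For $\eps>0$ put $\rho=(\eps^2+2\eps/\sqrt d)^{1/2}$ and
\[
Q=\conv X+\conv(\eps Y\cup\rho Z)\subset\R^d\oplus\R^k.
\]
Then $Q$ has at most $|X|(|Y|+|Z|)$ vertices, all of length $\sqrt{1+\rho^2}$, and $\partial Q$ is separated.
\end{clm}

\begin{proof}
Every vertex has the form $x+\eps y$ or $x+\rho z$, which gives the count. Suppose that it maximizes $u=(u_1,u_2)\ne0$. Since $\eps Y\cup\rho Z$ is a frame, the second summand has positive inner product with $u$. So in the first case $u_1\ne0$ and $y\in Y^{u_1}$, and in the second case $u_2\ne0$ and $z\in Z^{u_2}$. In both cases $x\in X^{u_1}$. The squared length is $1+\rho^2$, by coherence in the first case and by orthogonality in the second.

Suppose that vertices $a,b$ maximize $u\ne0$ and that $a,-b$ maximize $w\ne0$. If $a=x+\eps y$ and the first summand of $b$ is $x'$, then coherence applied to $u_1$ and $w_1$ gives $\langle x',y\rangle=1/\sqrt d=\langle-x',y\rangle$, which is impossible. By symmetry, the only remaining case is $a=x+\rho z$ and $b=x'+\rho z'$. Then $z,z'\in Z^{u_2}$ and $z,-z'\in Z^{w_2}$, so $Z$ is not good.
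\end{proof}

\begin{clm}\label{clm:pair}
Let $d\ge1$ and let $s$ be a power of two. There is a coherent pair in $\R^d$, with both frames invariant under sign changes of coordinates, such that $|X|\le d\,4^s$ and $|Y|\le8^{d/s+s}$.
\end{clm}

\begin{proof}
Given coherent pairs $(X_i,Y_i)$ in $\R^{d_i}$ for $i=1,2$, put $D=d_1+d_2$ and
\[
X=\sqrt{d_1/D}\,X_1\times\sqrt{d_2/D}\,X_2,\qquad Y=(Y_1\times0)\cup(0\times Y_2).
\]
Let $u\ne0$, $x\in X^u$ and $y\in Y^u$, say $y=(y_1,0)$. Then $u_1\ne0$, $y_1\in Y_1^{u_1}$, and the first component of $x$ lies in $\sqrt{d_1/D}\,X_1^{u_1}$. Hence $\langle x,y\rangle=1/\sqrt D$, so $(X,Y)$ is coherent.

Call $(D;v,f)$ attainable if each dimension $1,\dots,D$ has a sign-invariant coherent pair with $|X|\le v$ and $|Y|\le f$. The triple $(1;2,2)$ is attainable. Since the roles of $X$ and $Y$ can be exchanged, two attainable triples give both
\[
(d_1+d_2;\,v_1v_2,\,f_1+f_2)\quad\text{and}\quad(d_1+d_2;\,v_1+v_2,\,f_1f_2).
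\]
Applying the two rules in turn takes $(D;v,f)$ to $(4D;2v^2,4f^2)$. By induction, $(s^2;4^s/2,8^s/4)$ is attainable. Now combine $\lceil d/s^2\rceil$ copies by the second rule.
\end{proof}

\begin{clm}\label{clm:count}
Fix $\lambda>1$. Suppose that $N(0)=0$ and that
\begin{equation}\label{eq:rec}
N(k+d)\le2d\,4^s\bigl(2d\,\lambda^{d/s+s}+N(k)\bigr)
\end{equation}
for all $k\ge0$, $d\ge1$ and all powers of two $s$. Then
\[
N(n)\le\exp\bigl(2\sqrt{n\log2\cdot\log\lambda}+O(n^{1/4}\log n)\bigr).
\]
\end{clm}

\begin{proof}
Let $n$ be large. Choose $s$ with $n^{1/4}\le s<2n^{1/4}$ and put $b=\lfloor s^2\log4/\log\lambda\rfloor$. Write $n=d_1+\dots+d_r$, where $d_j=jb$ for $j<r$ and $1\le d_r\le rb$. Then $r\le\sqrt{2n/b}+1$ and $\lambda^{d_j/s}\le4^{js}$. Applying \eqref{eq:rec} with $d=d_1,\dots,d_r$ in this order gives
\[
N(n)\le\sum_{j=1}^r(2n4^s)^{r-j+1}\cdot2n\lambda^s4^{js}\le r(2n)^{r+1}\lambda^s4^{(r+1)s}.
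\]
Here $r=O(n^{1/4})$ and $(r+1)s\le\sqrt{2n\log\lambda/\log4}+O(n^{1/4})$.
\end{proof}

Let $N(k)$ be the least size of a good frame in $\R^k$. By Claims \ref{clm:ext} and \ref{clm:pair} it satisfies \eqref{eq:rec} with $\lambda=8$, so $N(n-1)\le2^{(2\sqrt3+o(1))\sqrt n}$. Apply Claim \ref{clm:ext} once more, with $k=n-1$, $d=1$, $X=Y=\{\pm e_1\}$, and $\eps$ so small that $\rho<1/\sqrt n$. The resulting polytope has at most $2N(n-1)+4$ vertices, each within distance $\rho$ of $\pm e_1$. An orthogonal map taking $e_1$ to $(1,\dots,1)/\sqrt n$ moves them into the two required orthants. Rescaling by $(1+\rho^2)^{-1/2}$ gives $P$. \qed

\section{Proof of Theorem \ref{thm:real}}

If we ask only for a sphere, any centrally symmetric polytope can replace the coherent pair. In this section $N(k)$ is the least number of vertices of a separated complex with an odd homeomorphism onto $S^{k-1}$, and $N(0)=0$.

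\begin{clm}\label{clm:sphere}
If a $d$-dimensional polytope $H=-H\subset\R^d$ has $v$ vertices and $f$ facets, then $N(k+d)\le v(f+N(k))$ for all $k\ge0$.
\end{clm}

\begin{proof}
Take a complex $\Sigma$ attaining $N(k)=2M$. By Claim \ref{clm:quot} we may assume that it is simplicial, and realize it on the vertices $\pm e_1,\dots,\pm e_M$ as a subcomplex of the boundary of the crosspolytope in $\R^M$. Let $\Sigma^+$ consist of $0$ and all positive multiples of points of $\Sigma$. Put
\begin{align*}
R&=\{(y,z)\in\R^d\times\R^M:\ h_H(y)+\|z\|_1\le1\},\\
K&=\{(x,y,z)\in H\times R:\ \langle x,y\rangle+\|z\|_1=1,\ z\in\Sigma^+\}.
\end{align*}
The polytope $R$ is the convex hull of the polar $H^\circ$ and the crosspolytope, so $H\times R$ has $v(f+2M)$ vertices.

\emph{$K$ is a union of faces of $H\times R$.} Let $(x,y,z)\in K$ lie in the relative interior of a face $F\times G$, and let $\zeta\in\{0,\pm1\}^M$ be the sign vector of $z$. On $H\times R$ we have
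\[
\langle x',y'\rangle+\langle\zeta,z'\rangle\le h_H(y')+\|z'\|_1\le1.
\]
The left side is affine in each of the two factors and equals $1$ at $(x,y,z)$. Hence it equals $1$ on all of $F\times G$. In particular $\langle\zeta,z'\rangle=\|z'\|_1$ there, which implies $z'\in\Sigma^+$. So $F\times G\subset K$.

\emph{$K$ is separated.} Its vertices have the form $(x,y,0)$ or $(x,0,z)$. Suppose that $\{a,b\}$ and $\{a,-b\}$ lie in cells. Let $a=(x,y,0)$, and let $x'$ be the first component of $b$. Since cells are products, both points $(\pm x',y,0)$ belong to $K$. This gives $\langle\pm x',y\rangle=1$, which is impossible. By symmetry, it remains to consider $a=(x,0,z)$ and $b=(x',0,z')$. Then both segments $[z,\pm z']$ lie in $\Sigma$, although $\Sigma$ is separated.

\emph{$K$ is a sphere.} A triple with $x\in H$ and $z\in\Sigma^+$ lies in $K$ exactly when $y$ is in the normal cone of $H$ at $x$ and $h_H(y)+\|z\|_1=1$. Let $\hat y$ be the non-negative multiple of $y$ with Euclidean length $h_H(y)$. Let $z\mapsto\hat z\in\R^k$ be the homogeneous extension to $\Sigma^+$ of the odd homeomorphism $\Sigma\to S^{k-1}$. Every $w\in\R^d$ is uniquely the sum of a point of $H$, namely the nearest one, and a vector in the normal cone at that point. Therefore $(x,y,z)\mapsto(x+\hat y,\hat z)$ is a continuous odd bijection from the compact set $K$ onto
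\[
\{(w,w')\in\R^d\times\R^k:\ \dist(w,H)+|w'|=1\}.
\]
This is the boundary of a centrally symmetric convex body in $\R^{d+k}$.
\end{proof}

The polytopes in the next claim are double order polytopes \cite{CFS} of pieces of a grid. We include a proof of the description that we need.

\begin{clm}\label{clm:grid}
Let $\lambda=2+\sqrt2$. For all integers $d,s\ge1$ there is a $d$-dimensional polytope $H=-H$ with at most $2d\,4^s$ vertices and at most $2d\,\lambda^{\lceil d/s\rceil}$ facets.
\end{clm}

\begin{proof}
Let $\Pi$ be a poset with $d-1$ elements, and adjoin a least element $\hat0$ and a greatest element $\hat1$. Consider the $d$-dimensional space of real functions $u$ on the enlarged poset with $u(\hat1)=-u(\hat0)$. Put
\[
V_u(p)=\max_{\hat0=p_0<\dots<p_r=p}\ \sum_{i=1}^r|u(p_i)-u(p_{i-1})|.
\]
Then $u\mapsto V_u(\hat1)$ is a norm. Let $H$ be its ball of radius $2$.

Two consecutive increments with non-negative product can be merged without changing the sum. So $V_u(\hat1)$ is the maximum of the linear forms $\pm\sum_i(-1)^i(u(p_i)-u(p_{i-1}))$. Hence $H$ is a polytope with at most two facets for each chain of $\Pi$, including the empty chain.

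Let $E$ be the set of non-decreasing $\pm1$-valued functions in our space. They lie in $H$ and correspond bijectively to the antichains of $\Pi$. For $u\in H$, the functions
\[
g_\pm=\tfrac12(V_u\pm u)-\tfrac14V_u(\hat1)
\]
are non-decreasing and belong to our space. Their values $a_\pm=g_\pm(\hat1)\ge0$ satisfy $a_++a_-\le1$. Also
\[
g_\pm=\frac12\int_{-a_\pm}^{a_\pm}\sign(g_\pm-\theta)\,d\theta\in a_\pm\conv E.
\]
Since $u=g_+-g_-$, we get $H=\conv(E\cup-E)$. So $H$ has at most two vertices for each antichain of $\Pi$.

Now put $\ell=\lceil d/s\rceil$. Let $\Pi$ consist of any $d-1$ of the $s\ell$ integer points $(i,j)$ with $1\le i\le2s$, $1\le j\le\ell$ and $i+j$ even. Declare $(i,j)\le(i',j')$ if $|i'-i|\le j'-j$.

List an antichain by increasing $i$. A step that increases $i$ by $r$ leaves at most $r-1$ choices for $j$, and $\sum_{r\ge1}(r-1)2^{-r}=1$. By induction on $T$, at most $2^T$ antichains have a given first element and total increase $T$. As $T<2s$, there are at most $d\,4^s$ antichains.

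Similarly, list a chain by increasing $j$. A step that increases $j$ by $r$ leaves at most $r+1$ choices for $i$, and $\sum_{r\ge1}(r+1)\lambda^{-r}=1$. So at most $\lambda^T$ chains have a given first element and total increase $T$. As $T<\ell$, there are at most $d\,\lambda^\ell$ chains.
\end{proof}

Claims \ref{clm:sphere} and \ref{clm:grid} give \eqref{eq:rec} with $\lambda=2+\sqrt2$. The upper bound in Theorem \ref{thm:real} now follows from Claims \ref{clm:count} and \ref{clm:quot}.

For the lower bound we use the following consequence of Morse theory, proved in \cite[Section 2.1]{FHMNV}.

\begin{quote}
Let $F$ be a smooth function on a manifold without boundary, invariant under a smooth involution, and let $a<b$. Suppose that $\{F\ge a\}$ is compact and contains no fixed point, and that at each critical point in this set the Hessian has at most $D$ non-negative eigenvalues. Then $\{F\ge b\}$ admits an equivariant map to $S^D$.
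\end{quote}

The entropy term, the barrier and the eigenvalue count below are taken from \cite{FHMNV}. The gain comes from centering the matrix and inserting the arcsine.

\begin{clm}
If $\R P^n$ has a triangulation with $M$ vertices, then $n\le1+\frac{16}{\pi^2}\log^2(2M)$.
\end{clm}

\begin{proof}
Lift the triangulation to $S^n$, and write $\bar v$ for the antipode of a vertex $v$. Put $B_{vw}=1$ if $\{v,w\}$ is a simplex, $B_{vw}=-1$ if $\{v,\bar w\}$ is a simplex, and $B_{vw}=0$ otherwise. The first two cases exclude each other because the quotient is a simplicial complex. The matrix $B$ is symmetric.

Regard $S^n$ as a subcomplex of the simplex of probability vectors $p=(p_v)$ on the $2M$ vertices. The invariant function $q(p)=\sum B_{vw}p_vp_w$ equals $1$ on $S^n$ and $0$ at the fixed points of the involution. On the open simplex $|q|<1$, and there we define
\[
F(p)=\arcsin q(p)-\alpha\sum_vp_v\log p_v+\eta\sum_v\log p_v,
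\]
where $\alpha,\eta>0$ and $\alpha\log(2M)<\pi/2$. Choose $a,b$ with $\alpha\log(2M)<a<b<\pi/2$. The set $\{F\ge a\}$ is compact and contains no fixed point. Shrink $S^n$ slightly towards the barycenter and then take $\eta$ small. This gives an equivariant map $S^n\to\{F\ge b\}$.

At a point $p$, consider tangent vectors $z$ with $dq(z)=0$. They form a subspace of codimension at most one in the tangent space. Write $z_v=\sqrt{p_v}\,\xi_v$. Since $\sum z_v=0$, the Hessian of $F$ on this subspace is at most $\xi^{\mathsf T}(C-\alpha I)\xi$, where
\[
C_{vw}=\frac{2\sqrt{p_vp_w}\,(B_{vw}-q)}{\sqrt{1-q^2}},\qquad
\sum_{v,w}C_{vw}^2=4\,\frac{\sum B_{vw}^2p_vp_w-q^2}{1-q^2}\le4.
\]
At most $4/\alpha^2$ eigenvalues of $C$ are at least $\alpha$. So the Hessian has at most $1+4/\alpha^2$ non-negative eigenvalues. The quoted statement and the Borsuk--Ulam theorem give $n\le1+4/\alpha^2$. Now let $\alpha$ tend to $\pi/(2\log(2M))$.
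\end{proof}

\section{Proof of Theorem \ref{thm:complex}}

We cut $\CC P^{n-1}$ according to the moduli of the coordinates, and then cut each piece according to the arguments of a few coordinates. The triangulation is the nerve of this cover. Write $\sigma(p)$ for the support of a vector $p$.

Claim \ref{clm:pair}, with $s$ of order $\sqrt n$, gives a sign-invariant coherent pair $(X,Y)$ in $\R^n$ with $|X||Y|=e^{O(\sqrt n)}$. Take all sums $x+y$ of non-negative vectors $x\in X$ and $y\in Y$, and replace any set of coordinates by zeros. Let $W$ be the set of non-zero vectors obtained. Since $|X|=\sum_{x\ge0}2^{|\sigma(x)|}$, and likewise for $Y$, we have
\begin{equation}\label{eq:labels}
\sum_{p\in W}15^{|\sigma(p)|}\le\sum_{x,y\ge0}16^{|\sigma(x)|+|\sigma(y)|}\le(|X||Y|)^4=e^{O(\sqrt n)}.
\end{equation}
Given positive numbers $c_p$ for $p\in W$, consider the polytope
\[
\{t\in\R^n_{\ge0}:\ \langle p,t\rangle\le c_p\text{ for all }p\in W\}.
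\]
Let $D_p$ be its face, possibly empty, on which $\langle p,t\rangle=c_p$.

\begin{clm}\label{clm:moduli}
The numbers $c_p$ can be chosen so that:
\begin{itemize}
\item[(1)] If $t\in D_p$ and $i\in\sigma(p)$, then $t_i>0$.
\item[(2)] If $D_p\cap D_q\ne\emptyset$, then $\sigma(p)\cap\sigma(q)\ne\emptyset$.
\item[(3)] For every $t$, the vectors $p$ with $t\in D_p$ are linearly independent.
\end{itemize}
\end{clm}

\begin{proof}
Property (3) holds for generic $c_p$. By compactness, (1) and (2) survive small changes of the $c_p$. So it suffices to check (1) and (2) for $c_p=1+\sum_ip_i$.

Let $t\in D_p$ and $w=t-(1,\dots,1)$. Then $\langle p,w\rangle=h_W(w)=1$. Replacing $p_i$ by zero cannot increase this inner product, so $w_i\ge0$ for $i\in\sigma(p)$. This proves (1).

Let $u\ne0$ be the positive part of $w$. Adding non-negative points of $X^u$ and $Y^u$ and restricting the sum to $\sigma(u)$ shows that $h_W(w)\ge h_X(u)+h_Y(u)$. If $p$ comes from $x+y$, then
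\[
h_X(u)+h_Y(u)\le\langle p,w\rangle=\langle p,u\rangle\le\langle x+y,u\rangle.
\]
Hence $x\in X^u$, $y\in Y^u$, and $p$ agrees with $x+y$ on $\sigma(u)$. Suppose that also $t\in D_q$, with $q$ coming from $x'+y'$. Reversing the signs of $x$ outside $\sigma(u)$ gives a vector $\bar x\in X^u$, and coherence yields $\langle x+\bar x,y'\rangle>0$. So $x_iy'_i>0$ for some $i\in\sigma(u)$. This index belongs to $\sigma(p)\cap\sigma(q)$.
\end{proof}

For $z\in\CC^n$ put $|z|=(|z_1|,\dots,|z_n|)$. The condition $|z|\in\bigcup_pD_p$ defines the unit sphere of a norm on $\CC^n$. We represent points of $\CC P^{n-1}$ by such vectors $z$, and measure arguments in $\R/\Z$.

For each $p\in W$ choose $i_p\in\sigma(p)$, and write $\pi_p(\theta)=(\theta_j-\theta_{i_p})_{j\in\sigma(p)\setminus i_p}$. In the flat torus $(\R/\Z)^{\sigma(p)\setminus i_p}$, take the grid of points $g$ with coordinates in $\frac1{15}\Z$, and give them small generic weights $\eta_{p,g}$. The \emph{tile} $R_{p,g}$ is the set where $\dist(\cdot,g)^2+\eta_{p,g}$ is minimal among all grid points. For zero weights the tiles are cubes of side $1/15$. For small weights, each tile lifts to the universal cover as the integer translates of a convex polytope contained in a coordinate cube of side $1/12$.

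By property (1), the closed sets
\[
U_{p,g}=\{[z]:\ |z|\in D_p,\ \pi_p(\arg z)\in R_{p,g}\}
\]
are well defined. They cover $\CC P^{n-1}$, and by \eqref{eq:labels} there are $e^{O(\sqrt n)}$ of them. For a non-empty set $\Lambda$ of labels $(p,g)$, let $U_\Lambda$ be the corresponding intersection.

\begin{clm}\label{clm:ball}
If $U_\Lambda\ne\emptyset$, then $U_\Lambda$ is a closed ball. Its interior consists exactly of those of its points that lie in no $U_{p,g}$ with $(p,g)\notin\Lambda$.
\end{clm}

\begin{proof}
We use a standard fact twice. Suppose that a compact convex set is given by affine equations and finitely many convex inequalities, and that at one of its points all the inequalities are strict. Then its relative interior is exactly the set of such points.

Let $\tau$ be the set of vectors $p$ occurring in $\Lambda$. Put $\sigma=\bigcup_{p\in\tau}\sigma(p)$ and fix $i_0\in\sigma$. On $U_\Lambda$ the coordinates in $\sigma$ do not vanish, so we may normalize $z_{i_0}>0$. Then $U_\Lambda$ is homeomorphic to a product $A\times C$. The factor $A$ records $(|z_i|)_{i\in\sigma}$ and $(z_j)_{j\notin\sigma}$, and the factor $C$ records $(\arg z_i)_{i\in\sigma}$.

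\emph{The factor $A$.} In $\R^\sigma\times\CC^{n-|\sigma|}$ it is given by the affine equations $\langle p,|z|\rangle=c_p$ for $p\in\tau$, the convex inequalities $\langle q,|z|\rangle\le c_q$ for $q\notin\tau$, and the non-negativity of the real coordinates. The last inequalities are strict on $A$ by (1). By (1) and (3), a small change of the non-zero moduli of any point of $A$ preserves the equations and makes all the inequalities strict. So $A$ is a ball, and its boundary is the set where $|z|\in D_q$ for some $q\notin\tau$.

\emph{The factor $C$.} Fix $\theta\in C$ and, for $p\in\tau$, a lift $\theta^p$ of $\pi_p(\theta)$. For $(p,g)\in\Lambda$ let $\widetilde R_{p,g}$ be the lift of the tile that contains $\theta^p$. Consider the convex polyhedron
\[
\widetilde C=\{\delta\in\R^\sigma:\ \delta_{i_0}=0,\ \ \theta^p+\pi_p(\delta)\in\widetilde R_{p,g}\text{ for all }(p,g)\in\Lambda\}.
\]
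On $\widetilde C$ we have $|\delta_i-\delta_j|\le1/6$ whenever $i,j\in\sigma(p)$ for some $p\in\tau$. These supports intersect pairwise by (2), so $|\delta_j|\le1/3$ for all $j\in\sigma$. Hence $\widetilde C$ is compact, and $\delta\mapsto\theta+\delta$ maps it injectively to $C$.

Conversely, for $\theta'\in C$ the same estimates hold for $\theta'-\theta$ modulo $1$. So $\theta'-\theta$ has a lift $\delta$ with $\delta_{i_0}=0$ and all $|\delta_j|\le1/3$. The point $\theta^p+\pi_p(\delta)$ lies in some lift of $R_{p,g}$ and is within $2/3$ of $\theta^p$ in the maximum norm. Distinct lifts are at least $11/12$ apart in that norm, so the point lies in $\widetilde R_{p,g}$. Thus $C$ is homeomorphic to $\widetilde C$.

A tie between the weighted squared distances to two lifted grid points is an affine equation in $\delta$. The polytope $\widetilde C$ is given by the ties between labels of $\Lambda$ with the same $p$, and by inequalities for the other lifted grid points, finitely many of which matter. At a point of $\widetilde C$, choose for each $p\in\tau$ one label $(p,g)\in\Lambda$, and list its ties with all other tiles $R_{p,g'}$ containing the point. Each listed equation has its own weight $\eta_{p,g'}$ in the constant term, while the linear parts do not depend on the weights. If the linear parts were dependent, solvability would therefore confine the weights to a proper affine subspace. Written in the variable $\theta+\delta$, only countably many such systems occur over all $\Lambda$. So for generic weights the linear parts are always independent.

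We can thus move the point slightly so that the ties within $\Lambda$ persist and all the inequalities become strict. So $C$ is a ball, and its boundary consists of the points lying in a tile $R_{p,g}$ with $p\in\tau$ and $(p,g)\notin\Lambda$. The descriptions of $\partial A$ and $\partial C$ together prove the claim.
\end{proof}

By Claim \ref{clm:ball}, the interiors of the non-empty balls $U_\Lambda$ partition $\CC P^{n-1}$. The boundary of $U_\Lambda$ is the union of the balls $U_{\Lambda'}$ with $\Lambda'\supsetneq\Lambda$, and these have smaller dimension by invariance of domain. We obtain a regular CW decomposition whose face poset is opposite to that of the nerve of the cover. A regular CW complex is homeomorphic to the order complex of its face poset, see \cite{Bj}. Here that order complex is the barycentric subdivision of the nerve. So the nerve triangulates $\CC P^{n-1}$ with $e^{O(\sqrt n)}$ vertices. \qed

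\section{Proof of Theorem \ref{thm:far}}

We now take a Minkowski sum of $m$ polytopes instead of two.

\begin{define}
Let $(X_1,\dots,X_m)$ be frames in $\R^d$. A \emph{crossing} is a sequence of non-zero vectors $u_0,\dots,u_m=-u_0$ such that $X_t^{u_{t-1}}\cap X_t^{u_t}\ne\emptyset$ for $t=1,\dots,m$. The tuple is \emph{blocking} if it has no crossing.
\end{define}

A crossing gives the crossing $u_1,\dots,u_m,-u_1$ of $(X_2,\dots,X_m,X_1)$, so being blocking is invariant under cyclic shifts. In dimension one, the tuple with all $X_t=\{\pm1\}$ is blocking.

\begin{clm}\label{clm:block}
If $(X'_t)$ and $(X''_t)$ are blocking in $\R^{d'}$ and $\R^{d''}$, then $\R^{d'}\oplus\R^{d''}$ has a blocking tuple with $|X_1|\le|X'_1|+|X''_1|$ and $|X_t|\le3|X'_t||X''_t|$ for $t\ge2$.
\end{clm}

\begin{proof}
For $u=(u',u'')$ write $h'_t(u)=h_{X'_t}(u')$ and $h''_t(u)=h_{X''_t}(u'')$. Choose $L\ge1$ with $h'_r\le Lh'_t$ and $h''_r\le Lh''_t$ for all $r,t$, and put $R_t=(2L^2)^{t-1}$. Let $X_1=(X'_1\times0)\cup(0\times X''_1)$. For $t\ge2$ let $X_t$ consist of the points $(\alpha x',\beta x'')$ with $x'\in X'_t$, $x''\in X''_t$ and
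\[
(\alpha,\beta)\in\{(R_t+2,\,1),\ (R_t+1,\,R_t+1),\ (1,\,R_t+2)\}.
\]
If such a point maximizes $u$, then $x'$ and $x''$ maximize $u'$ and $u''$, and $(\alpha,\beta)$ makes $\alpha h'_t(u)+\beta h''_t(u)$ largest. For the third pair this implies $h''_t(u)\ge R_th'_t(u)$. For either of the first two it implies $h''_t(u)\le R_th'_t(u)$.

Suppose that $u_0,\dots,u_m$ is a crossing, with common maximizers $x_t\in X_t$. The construction is symmetric in the two summands, so we may assume $x_1\in X'_1\times0$. We show by induction that
\begin{equation}\label{eq:ratio}
h''_t(u_t)\le R_th'_t(u_t)\qquad(t=1,\dots,m).
\end{equation}
Note that \eqref{eq:ratio} forces $u'_t\ne0$, since $u_t\ne0$. For $t=1$ it follows from the assumption on $x_1$. If it holds for $t-1$, then
\[
h''_t(u_{t-1})\le L^2R_{t-1}h'_t(u_{t-1})<R_th'_t(u_{t-1}).
\]
So $x_t$ uses one of the first two pairs. As $x_t$ also maximizes $u_t$, we get \eqref{eq:ratio} for $t$.

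Thus $u'_1,\dots,u'_m$ and $u'_0=-u'_m$ are non-zero. They form a crossing of $(X'_t)$, a contradiction.
\end{proof}

We apply Claim \ref{clm:block} in rounds, starting from dimension one. In round $r$, the index $t\equiv r\pmod m$ plays the role of the index $1$. After $r$ rounds, every dimension up to $2^r$ has a blocking tuple with $\log_2(3|X_t|)\le b_t$. Here $b_t$ starts at $3$, increases by $1$ in the rounds congruent to $t$, and doubles in all other rounds.

Let $\kappa$ be the number of doublings of $b_t$. Any two additions are separated by a doubling, so
\[
b_t\le2^\kappa\bigl(3+1+\tfrac12+\tfrac14+\cdots\bigr)=5\cdot2^\kappa,\qquad \kappa\le r(1-1/m)+1.
\]
For $r=\lceil\log_2n\rceil$ this gives a blocking tuple in $\R^n$ with $\log_2|X_t|\le20n^{1-1/m}$. Hence
\[
P=\conv X_1+\dots+\conv X_m
\]
has at most $2^{20mn^{1-1/m}}$ vertices.

Suppose that $a_0,\dots,a_m=-a_0$ is a sequence forbidden by the theorem. For $t<m$ let $u_t$ be an outer normal of a facet containing $a_t$ and $a_{t+1}$, and put $u_m=-u_0$. For $t=1,\dots,m$, the vertex $a_t$ maximizes both $u_{t-1}$ and $u_t$, and so does its summand in $X_t$. This is a crossing, a contradiction. \qed

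\medskip
We close with two problems that our methods leave open.

\begin{que}
Does $n^{-1/2}\log\Delta(\R P^n)$ converge? By Theorem \ref{thm:real}, all its limit points lie between $0.785$ and $1.846$.
\end{que}

\begin{que}
The exponent $1-1/m$ in Theorem \ref{thm:far} is optimal for $m=2$. Is it optimal for every fixed $m$?
\end{que}

\end{document}
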